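# A short proof of the fluctuation theorem for the multi-species Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Wu proved exponential overlap concentration, a central limit theorem for the free energy, and formulas for the overlap covariances in the multi-species SK model at high temperature. We give a short proof of all these results, for definite and indefinite interactions. In zero field, one convexity inequality dominates the quenched law of two replicas by their annealed law. The covariances follow from one identity, without Lyapunov equations, and all three come out in closed form.

## 1. The theorem

Partition $\{1,\dots,N\}$ into species $I_1,\dots,I_m$, and let $s(i)$ be the species of $i$. Put $\lambda_s=|I_s|/N$ and $\Lambda=\operatorname{diag}(\lambda_s)$. Let $\Delta^2$ be a symmetric invertible $m\times m$ matrix with nonnegative entries. For $\beta>0$, $h\ge0$ and $\sigma\in\{\pm1\}^N$, let
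$$H(\sigma)=\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i,\qquad Z=\sum_\sigma e^{H(\sigma)},$$
where the $g_{ij}$ are independent centered Gaussians of variance $\Delta^2_{s(i)s(j)}$. Write $\langle\cdot\rangle$ for the Gibbs average over replicas $\sigma^1,\sigma^2,\dots$, and $\nu=\mathbb E\langle\cdot\rangle$. The overlap vector $R_{ab}$ has coordinates $|I_s|^{-1}\sum_{i\in I_s}\sigma_i^a\sigma_i^b$.

Let $\alpha=1$ if $\Delta^2$ is positive definite and $\alpha=2$ otherwise. Let $V$ be the spectral absolute value of $\Lambda^{1/2}\Delta^2\Lambda^{1/2}$, and set
$$\beta_c=\|V\|^{-1/2},\qquad \beta_0=\beta_c/\sqrt{4\alpha},\qquad B=\beta^2\Delta^2\Lambda,$$
$$Q(x)=x^{\mathsf T}\Lambda\Delta^2\Lambda x,\qquad P(x)=x^{\mathsf T}\Lambda^{1/2}V\Lambda^{1/2}x,\qquad \Phi(u)=\det(I-uV)^{-1/2}.$$
For $\beta<\beta_c$, the equations
$$q_s=\mathbb E\tanh^2Y_s,\qquad Y_s=h+z\sqrt{(Bq)_s},\qquad z\sim\mathcal N(0,1),$$
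have a unique solution $q\in[0,1]^m$ (see Section 2). Put $\hat q_s=\mathbb E\tanh^4Y_s$ and
$$\Gamma=\operatorname{diag}(1-2q_s+\hat q_s),\quad \Gamma'=\operatorname{diag}(1-4q_s+3\hat q_s),\quad \Gamma''=\operatorname{diag}(2q_s+q_s^2-3\hat q_s).$$
Let $\bar R_{ab}=R_{ab}-q$. The matrix $\nu(\bar R_{ab}\bar R_{a'b'}^{\mathsf T})$ depends only on the number $k$ of indices shared by the two pairs. Call it $U_k$, and put
$$\hat U_2=U_0-2U_1+U_2,\qquad \hat U_1=3U_0-4U_1+U_2,\qquad \hat U_0=-3U_0+2U_1.$$
These three combinations determine $U_0,U_1,U_2$.

All quantities are computed from the proportions at size $N$, which [DW] identify with their positive limits. Parts (a) and (b) below hold for every $N$. In (c) and (d), $N\to\infty$, and the conditions on $\beta$ and the limiting variance refer to the limiting proportions.

**Theorem.**

**(a)** If $\beta<\beta_0$ and $0\le2\eta<\beta_c^2-4\alpha\beta^2$, then
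$$\nu\big(e^{\eta NP(\bar R_{12})}\big)\le\Phi(2\eta+4\alpha\beta^2).$$

**(b)** If $h=0$ and $0<2\eta<\beta_c^2-\beta^2$, then
$$\nu\big(e^{\eta NP(R_{12})}\big)\le\Phi(2\eta+\beta^2)^{1+2\beta^2/\eta}.$$

**(c)** Let $\beta<\beta_0$ and $\mathrm{RS}=\sum_s\lambda_s\mathbb E\log(2\cosh Y_s)+\frac{\beta^2}4Q(\mathbf 1-q)$. Then $\mathbb E\log Z=N\,\mathrm{RS}+O(1)$, and
$$\frac{\log Z-N\,\mathrm{RS}}{\sqrt N}\Rightarrow\mathcal N\Big(0,\ \sum_s\lambda_s\operatorname{Var}(\log\cosh Y_s)-\frac{\beta^2}2Q(q)\Big).$$

**(d)** Suppose $\beta<\beta_0$, or $h=0$ and $\beta<\beta_c$. Put $J=(N\Lambda)^{-1}$. Up to errors $O(N^{-3/2})$,
$$(I-\Gamma B)\hat U_2=\Gamma J,\qquad (I-\Gamma'B)\hat U_1=\Gamma'J,\qquad (I-\Gamma'B)\hat U_0=\Gamma''(J+B\hat U_1).\tag{1}$$
Consequently, with errors of the same order,
$$\begin{gathered}\hat U_2=\Gamma(I-B\Gamma)^{-1}J,\qquad \hat U_1=\Gamma'(I-B\Gamma')^{-1}J,\\ \hat U_0=(I-\Gamma'B)^{-1}\Gamma''(I-B\Gamma')^{-1}J.\end{gathered}\tag{2}$$

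Dey and Wu state their fluctuation result as a sequence of theorems, and the statement above contains all of them.

- Part (a) is [DW, Theorem 1.7], with the same constant.
- Part (b), at $\eta=(\beta_c^2-\beta^2)/8$, gives Theorem 1.8.
- Part (c) is Theorem 1.9. As in their proof, the first estimate concerns the mean free energy.
- The symmetric parts of (1) give Theorem 1.11, and (2) gives Theorem 1.13.

Their separate results on the low-temperature side (Proposition 1.6 and Theorem 1.15) are not treated here.

### Previous proofs

The proofs in [DW] adapt three one-species arguments: Latała's interpolation [T2, §1.4], Talagrand's lower-deviation bound for $\log Z$ [T1, §2.2], and Talagrand's cavity computation [T2, §1.8]. One-species central limit theorems go back to Talagrand and to Guerra and Toninelli [GT1].

For one species, Kusuoka and Nakajima recently gave a short proof that $\nu(\bar R_{12}^2)=O(1/N)$ in a region containing $\beta<1$ [KN1], using quadratic coupling as in [GT2]. It bounds $\mathbb E\log\langle e^{\eta N\bar R_{12}^2}\rangle$ rather than the exponential moment, and it uses $Q\ge0$. A much longer argument [KN2] gives the overlap fluctuations in the whole strict de Almeida–Thouless region, again for one species.

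The negative moments of $Z$ that [DW] need for (b) can also be deduced from Chen's Gaussian convexity theorem [C], as in [B+, Lemma 3.2]. That theorem is proved by stochastic control or by Ehrhard's inequality, and we do not need it.

### What is new

The two longest arguments of [DW] are replaced.

1. **Zero field ([DW, §4]).** Lemma 2 compares the quenched and annealed two-replica laws pointwise. This removes the Paley–Zygmund step, the good set of disorders, the lower-tail theorem, its integration, and both Cauchy–Schwarz steps. It also enlarges the range of $\eta$ by a factor of four. I have not found this comparison in the literature.

2. **Covariances ([DW, §§5–6]).** We keep the cavity interpolation, but compute matrix entries instead of quadratic forms, and treat $k=0,1,2$ together. The resulting identity (12) is affine in $k$ apart from one term, so (1) can be read off. This removes the random choice of species, the three separate expansions, the simultaneous triangularization, and the Lyapunov equations. It also gives a closed formula for $\hat U_0$, which [DW] leave as a sum of matrix integrals.

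For (a) and (c) we keep the known interpolation and only shorten it. A tangent-line inequality replaces the power-series and Hölder lemma, and one estimate gives both claims of (c).

Section 7, which is not needed for the theorem, extends exponential concentration, (c) and (d) to $\beta<\beta_c/\sqrt{2\alpha-1}$ for every $h$.

No result on spin glasses is assumed. The only non-elementary input is the Prékopa–Leindler inequality, which takes the place of the Gaussian concentration inequality quoted in [DW].

## 2. Preliminaries

**The fixed point.** In the norm $|\Lambda^{1/2}x|$, the matrix $B$ has norm $\beta^2/\beta_c^2<1$. The function $v\mapsto\mathbb E\tanh^2(h+z\sqrt v)$ has derivative $\mathbb E[(1-\tanh^2)(1-3\tanh^2)(h+z\sqrt v)]\in[-1,1]$. So the map defining $q$ is a contraction of $[0,1]^m$. Its fixed point is unique, is continuous in $\Lambda$, and vanishes when $h=0$.

The entries of $\Gamma$ and $\Gamma'$ also lie in $[-1,1]$. Hence the inverses in (2) exist and stay bounded.

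**Independent signs.** Put
$$S_{ab}=\tfrac N2Q(\bar R_{ab}),\qquad T_{ab}=\tfrac N2P(\bar R_{ab}).$$
We omit the indices when they are $12$. The spectral theorem gives
$$-(\alpha-1)T\le S\le T.\tag{3}$$

**Lemma 1.** If the signs $\sigma^1_i\sigma^2_i$ are independent with means $q_{s(i)}$, then $\mathbb Ee^{uT}\le\Phi(u)$ for $0\le u<\beta_c^2$.

*Proof.* Let $y=\sqrt N\Lambda^{1/2}\bar R_{12}$, so that $T=\frac12y^{\mathsf T}Vy$. Hoeffding's lemma gives $\mathbb Ee^{\xi\cdot y}\le e^{|\xi|^2/2}$. Average over $\xi\sim\mathcal N(0,uV)$. ∎

**Differentiation.** Let $H_t=H^\circ+\sqrt t\,G+\sqrt{1-t}\,G'$, where the three Gaussian processes are independent and $G,G'$ are centered. Put $D=\operatorname{Cov}G-\operatorname{Cov}G'$. For smooth $\Psi$ with bounded derivatives, Gaussian integration by parts gives
$$\frac d{dt}\mathbb E\Psi(H_t)=\mathbb E\,\mathcal L\Psi(H_t),\qquad \mathcal L=\frac12\sum_{\sigma,\tau}D(\sigma,\tau)\,\partial_\sigma\partial_\tau,$$
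where $\partial_\sigma$ differentiates in $H(\sigma)$. For a function $f$ of $n$ replicas,
$$\partial_\sigma\langle f\rangle=\Big\langle f\Big(\sum_{a\le n}1_{\sigma^a=\sigma}-n1_{\sigma^{n+1}=\sigma}\Big)\Big\rangle.$$
Apply this twice. If $D(\sigma,\sigma)$ is constant, the diagonal terms cancel. With $D_{ab}=D(\sigma^a,\sigma^b)$, we get
$$\mathcal L\langle f\rangle=\Big\langle f\sum\nolimits^{[n]}D_{ab}\Big\rangle,\tag{4}$$
where
$$\sum\nolimits^{[n]}D_{ab}:=\sum_{a<b\le n}D_{ab}-n\sum_{a\le n}D_{a,n+1}+\binom{n+1}2D_{n+1,n+2}.$$
The coefficients of this signed sum add up to zero.

## 3. Proof of (a)

Take independent standard Gaussians $z_i$, and let $\nu_t$ and $Z_t$ correspond to Guerra's interpolation
$$H_t(\sigma)=\frac{\beta\sqrt t}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+\sum_i\Big(h+z_i\sqrt{(1-t)(Bq)_{s(i)}}\Big)\sigma_i.$$
Completing the square,
$$D_{12}=\tfrac12\big(\beta^2NQ(R_{12})-\operatorname{tr}B\big)-NR_{12}^{\mathsf T}\Lambda Bq=\beta^2S_{12}-c,\tag{5}$$
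where $c=\frac12(\beta^2NQ(q)+\operatorname{tr}B)\ge0$.

Following Latała, let $u=u(t)=2\eta+4\alpha\beta^2(1-t)$. By (4) and (3),
$$\begin{aligned}\frac d{dt}\nu_t(e^{uT})&=\beta^2\nu_t\big(e^{uT}[S-4S_{13}+3S_{34}-4\alpha T]\big)\\&\le\beta^2\nu_t\big(e^{uT}[4(\alpha-1)(T_{13}-T)+3(T_{34}-T)]\big)\le0.\end{aligned}$$
The last step holds because $ue^{uT}(T_{ab}-T)\le e^{uT_{ab}}-e^{uT}$, and the right side has mean zero.

Under $\nu_0$ the signs $\sigma_i^1\sigma_i^2$ are independent with means $q_{s(i)}$. Lemma 1 therefore gives
$$\nu_t(e^{2\eta T})\le\nu_0(e^{u(0)T})\le\Phi(2\eta+4\alpha\beta^2),\qquad 0\le t\le1.\tag{6}$$
Take $t=1$. ∎

## 4. Proof of (b)

We use Maurey's inequality [M]. If $g$ is a standard Gaussian vector in $\mathbb R^d$, and $\varphi,\psi$ are continuous with $\varphi(x)+\psi(y)\le|x-y|^2/4$ for all $x,y$, then
$$\mathbb Ee^{\varphi(g)}\,\mathbb Ee^{\psi(g)}\le1.\tag{7}$$
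Indeed, the Prékopa–Leindler inequality says that nonnegative functions with $f_1(x)f_2(y)\le f_3(\frac{x+y}2)^2$ satisfy $\int f_1\int f_2\le(\int f_3)^2$. Take $f_3$ to be the Gaussian density, $f_1=e^\varphi f_3$ and $f_2=e^\psi f_3$.

Combining (7) with a tangent plane of a convex function is a standard device [BG]. The point here is that a symmetry lets us shift the Gaussian vector at no cost.

**Lemma 2 (annealed domination).** Let $(v_\sigma)$ be a finite family in $\mathbb R^d$ and $Z(x)=\sum_\sigma e^{x\cdot v_\sigma}$. Define the quenched and annealed laws of a pair by
$$\nu(\sigma,\tau)=\mathbb E\,\frac{e^{g\cdot(v_\sigma+v_\tau)}}{Z(g)^2},\qquad \pi(\sigma,\tau)=\frac{\mathbb Ee^{g\cdot(v_\sigma+v_\tau)}}{\mathbb EZ(g)^2}.$$
Suppose that $\sum_{\sigma,\tau}\pi(\sigma,\tau)v_\sigma=0$, and put $\kappa=\sum_{\sigma,\tau}\pi(\sigma,\tau)\,v_\sigma\cdot v_\tau$. Then $\nu\le e^{4\kappa}\pi$ pointwise.

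*Proof.* The function $F=\log Z$ is convex, so $F(x+\theta)\ge F(y)+\nabla F(y)\cdot(x-y+\theta)$ for all $x,y,\theta$. Hence
$$-2F(x+\theta)+2F(y)+2\theta\cdot\nabla F(y)\le-2\nabla F(y)\cdot(x-y)\le4|\nabla F(y)|^2+\tfrac14|x-y|^2.$$
By (7),
$$\mathbb E\big[Z(g+\theta)^{-2}\big]\cdot\mathbb E\big[Z(g)^2e^{2\theta\cdot\nabla F(g)-4|\nabla F(g)|^2}\big]\le1.$$
Now $\nabla F$ is the Gibbs average of $v_\sigma$. So under the probability measure $Z^2d\mathbb P/\mathbb EZ^2$, the vector $\nabla F$ has mean $0$ and $|\nabla F|^2$ has mean $\kappa$. By Jensen's inequality, the second factor is at least $e^{-4\kappa}\mathbb EZ^2$, whatever $\theta$ is.

Take $\theta=v_\sigma+v_\tau$. A Gaussian change of variables gives
$$\nu(\sigma,\tau)=e^{|\theta|^2/2}\,\mathbb E\big[Z(g+\theta)^{-2}\big]\le\frac{e^{4\kappa}e^{|\theta|^2/2}}{\mathbb EZ^2}=e^{4\kappa}\pi(\sigma,\tau).\qquad∎$$

Let $h=0$, so that $q=0$ and $\nu_0$ is the uniform measure. Take $v_\sigma=\big(\beta(\Delta^2_{s(i)s(j)}/N)^{1/2}\sigma_i\sigma_j\big)_{i<j}$. These vectors have equal lengths and sum to zero, and $v_\sigma\cdot v_\tau=\beta^2S-c$ by (5). Thus
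$$\pi=\frac{e^{\beta^2S}}{\nu_0(e^{\beta^2S})}\,\nu_0.$$
Since $S$ depends only on the products $\sigma_i\tau_i$, the marginals of $\pi$ are uniform, and Lemma 2 applies.

The denominator is at least $1$, because $\nu_0(\beta^2S)=c\ge0$. So (3) and Lemma 1 give $\pi(e^{2\eta T})\le\Phi(2\eta+\beta^2)$. Also $\kappa\le\beta^2\pi(T)$. By Lemma 2 and Jensen's inequality,
$$\nu(e^{2\eta T})\le e^{4\beta^2\pi(T)}\pi(e^{2\eta T})\le\pi(e^{2\eta T})^{1+2\beta^2/\eta}\le\Phi(2\eta+\beta^2)^{1+2\beta^2/\eta}.\qquad∎$$

## 5. Proof of (c)

Let $X_t=\log Z_t-\mathbb E\log Z_0-\frac14t\beta^2NQ(\mathbf 1-q)$, so that $X_1=\log Z-N\,\mathrm{RS}$. For purely imaginary $\zeta$,
$$\mathcal LZ^\zeta=\tfrac12Z^\zeta\big(\zeta D_{11}+\zeta(\zeta-1)\langle D_{12}\rangle\big).$$
Together with (5), this gives
$$\frac d{dt}\Big(e^{tc\zeta^2/2}\,\mathbb Ee^{\zeta X_t}\Big)=\frac{\beta^2}2\zeta(\zeta-1)\,e^{tc\zeta^2/2}\,\mathbb E\big[e^{\zeta X_t}\langle S\rangle_t\big].$$
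Here $c\zeta^2\le0$, and $\nu_t(|S|)\le\nu_t(T)$ is uniformly bounded by (6). Therefore
$$\big|e^{c\zeta^2/2}\,\mathbb Ee^{\zeta X_1}-\mathbb Ee^{\zeta X_0}\big|\le C|\zeta|\,|\zeta-1|.\tag{8}$$
Divide by $|\zeta|$ and let $\zeta\to0$. Since $\mathbb EX_0=0$, we get $|\mathbb EX_1|\le C$.

Next take $\zeta=\mathrm ix/\sqrt N$ with $x$ real. The right side of (8) tends to $0$, and $c\zeta^2/2\to-x^2\beta^2Q(q)/4$. The variable $X_0$ is a sum of $N$ independent terms distributed as $\log\cosh Y_{s(i)}-\mathbb E\log\cosh Y_{s(i)}$, with bounded third moments. The classical central limit theorem for $X_0$ and Lévy's continuity theorem finish the proof. ∎

## 6. Proof of (d)

Since $P$ is positive definite, (a) or (b) gives $\nu(|\bar R_{12}|^j)=O(N^{-j/2})$ for each $j$. We write $\approx$ for equality up to $O(N^{-3/2})$.

**Decoupling one spin.** Fix a species $s$ and a site $i\in I_s$. Let $e_s$ be the $s$-th basis vector, and put
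$$\varepsilon_a=\sigma_i^a,\qquad r_{ab}=\bar R_{ab}-\varepsilon_a\varepsilon_b\,Je_s.$$
The vector $r_{ab}$ does not involve site $i$.

In $H$, multiply the couplings at $i$ by $\sqrt t$ and add $z\sqrt{(1-t)(Bq)_s}\,\sigma_i$. Denote the resulting average by $\tilde\nu_t$, so that $\tilde\nu_1=\nu$. Formula (4) applies with
$$D_{ab}=\varepsilon_a\varepsilon_b\,(Br_{ab})_s.$$
Under $\tilde\nu_0$ the $\varepsilon_a$ are independent of the other spins. Given $z$, they are independent with mean $\tanh Y_s$.

As $D$ is bounded, (4) gives $|\frac d{dt}\tilde\nu_t(f)|\le C\tilde\nu_t(f)$ for $f\ge0$, and hence $\tilde\nu_t(f)\le e^C\nu(f)$. Now let $f$ be a bounded function of the $\varepsilon_a$ times $j$ coordinates of the vectors $r_{ab}$. By (4), each derivative adds one more such coordinate. Hölder's inequality gives, uniformly in $t$,
$$\frac{d^l}{dt^l}\tilde\nu_t(f)=O(N^{-(j+l)/2}).\tag{9}$$

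Set $\chi_{ab}=\tilde\nu_0\big((\varepsilon_1\varepsilon_2-q_s)\varepsilon_a\varepsilon_b\big)$. It equals $\hat q_s-q_s^2$, $q_s-q_s^2$ or $1-q_s^2$ when $\{a,b\}$ shares $0$, $1$ or $2$ indices with $\{1,2\}$. With $K=\operatorname{diag}(q_s-\hat q_s)$ and $L=\operatorname{diag}(\hat q_s-q_s^2)$, this reads
$$\chi_{ab}=L_{ss}+K_{ss}\big(1_{1\in\{a,b\}}+1_{2\in\{a,b\}}\big)+\Gamma_{ss}1_{\{a,b\}=\{1,2\}}.\tag{10}$$
(This splitting parallels the decomposition of the overlap in [T2, §1.8].)

**One expansion.** Let $w\subset\{1,2,3,4\}$ be a pair sharing $k$ indices with $\{1,2\}$, and put $W_{ab}=\nu(\bar R_{ab}\bar R_w^{\mathsf T})$. By symmetry among the sites of $I_s$, row $s$ of $U_k$ is
$$e_s^{\mathsf T}U_k=\nu\big((\varepsilon_1\varepsilon_2-q_s)\bar R_w^{\mathsf T}\big)\approx\chi_w\,e_s^{\mathsf T}J+\nu\big((\varepsilon_1\varepsilon_2-q_s)r_w^{\mathsf T}\big).$$
Here we used (9) with $(j,l)=(0,1)$.

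Expand the last term to first order at $t=0$. Its value there is zero, and the remainder is $O(N^{-3/2})$ by (9) with $(j,l)=(1,2)$. By (4) and independence, its derivative at $0$ is $\sum^{[4]}\chi_{ab}\,e_s^{\mathsf T}B\,\tilde\nu_0(r_{ab}r_w^{\mathsf T})$. Finally, (9) with $(j,l)=(2,1)$ gives $\tilde\nu_0(r_{ab}r_w^{\mathsf T})\approx\nu(r_{ab}r_w^{\mathsf T})\approx W_{ab}$. Thus
$$e_s^{\mathsf T}U_k\approx e_s^{\mathsf T}\Big(\chi_wJ+B\sum\nolimits^{[4]}\chi_{ab}W_{ab}\Big).\tag{11}$$

By (10), we need only $W_{12}=U_k$, the full signed sum, and the part of that sum containing a given index. The full sum is
$$\sum\nolimits^{[4]}W_{ab}=(U_2+4U_1+U_0)-4(2U_1+2U_0)+10U_0=\hat U_1.$$
The terms containing a given index $a\in\{1,2\}$ add up to
$$\begin{cases}(2U_1+U_0)-4U_0=\hat U_0,&a\notin w,\\ (U_2+2U_1)-4U_1=\hat U_0+\hat U_1,&a\in w.\end{cases}$$
Substituting in (11), for every $s$, we obtain
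$$\boxed{(I-\Gamma B)U_k\approx1_{k=2}\,\Gamma J+2KB\hat U_0+(L+kK)(J+B\hat U_1),\qquad k=0,1,2.}\tag{12}$$

**Reading off the answer.** Combine these three equations with the weights $(1,-2,1)$, $(3,-4,1)$ and $(-3,2,0)$:
$$\begin{aligned}(I-\Gamma B)\hat U_2&\approx\Gamma J,\\ (I-\Gamma B)\hat U_1&\approx\Gamma J-2K(J+B\hat U_1),\\ (I-\Gamma B)\hat U_0&\approx-2KB\hat U_0+(2K-L)(J+B\hat U_1).\end{aligned}$$
Since $\Gamma'=\Gamma-2K$ and $\Gamma''=2K-L$, this is (1).

The identity $(I-\Gamma B)^{-1}\Gamma=\Gamma(I-B\Gamma)^{-1}$, and its analogue for $\Gamma'$, give the first two formulas of (2). Then $J+B\hat U_1\approx(I-B\Gamma')^{-1}J$ gives the third. The theorem is proved. ∎

## 7. A complement: a larger temperature range

Latała's argument follows $\mathbb E\langle e^{uT}\rangle_t$, while [GT2, KN1] follow $\mathbb E\log\langle e^{uT}\rangle_t$. A fractional moment whose order varies with $t$ has the advantages of both.

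**Proposition 3.** Suppose $(2\alpha-1)\beta^2<u_0<\beta_c^2$. There is $\eta=\eta(\alpha,\beta,u_0)>0$ with $2\eta\ge u_0-4\alpha\beta^2$ such that $\nu_t(e^{2\eta T})\le\Phi(u_0)$ for all $h$ and all $t\in[0,1]$.

Consequently, (c) and (d) hold for every $h$ when $\beta<\beta_c$ in the positive definite case, and when $\beta<\beta_c/\sqrt3$ in the indefinite case.

*Proof.* Let $\mu$ be the Gibbs measure of the Hamiltonian $H_t$ of Section 3. For $u>0$, put $M=\langle e^{uT}\rangle_t$ and $\ell=u^{-1}\log M$. Let $\omega=e^{uT}\mu^{\otimes2}/M$, and let $\rho$ be its marginal. Write $S(\rho,\mu)$ for the mean of $S$ under $\rho\otimes\mu$, and similarly for other products. Then $\mathcal LM^p=p\beta^2M^p\,\Xi$, where
$$\Xi=\omega(S)-2(1-p)S(\rho,\rho)-4pS(\rho,\mu)+(1+2p)S(\mu,\mu).$$
For positive integers $p$ this is (4) with $n=2p$. It extends to real $p$ because $M^{-p}\mathcal LM^p$ is a polynomial in $p$.

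Gibbs' variational inequality says that $\omega'(T)\le\ell+u^{-1}\mathrm{KL}(\omega'\|\mu^{\otimes2})$ for every law $\omega'$ on pairs, with equality at $\omega'=\omega$. Also
$$\mathrm{KL}(\omega\|\mu^{\otimes2})=\mathrm{KL}(\omega\|\rho^{\otimes2})+2\,\mathrm{KL}(\rho\|\mu)\ge2\,\mathrm{KL}(\rho\|\mu).$$
Hence
$$T(\mu,\mu)\le\ell,\qquad T(\rho,\mu)\le\tfrac12(\ell+\omega(T)),\qquad T(\rho,\rho)\le\omega(T).$$
For $0<p\le1$, (3) now gives $\Xi\le(2\alpha-1)\omega(T)+(1+2\alpha p)\ell$.

Choose
$$u=u_0-(2\alpha-1)\beta^2t,\qquad \frac1p=(1+2\alpha)\Big(\frac{u_0}u\Big)^{1/(2\alpha-1)}-2\alpha.$$
Then $p(0)=1$, $0<p\le1$ and $up'=-\beta^2p(1+2\alpha p)$. It follows that
$$\frac d{dt}\mathbb EM^p=\mathbb E\big[M^p\big(up'\ell+pu'\omega(T)+p\beta^2\Xi\big)\big]\le0.$$
By Jensen's inequality and Lemma 1, $\nu_t(e^{puT})\le\mathbb EM^p\le\Phi(u_0)$. Since $(pu)'=-2\alpha\beta^2p(1+p)\in[-4\alpha\beta^2,0]$, we may take $2\eta=p(1)u(1)$.

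Sections 5 and 6 use only such a bound and $\beta<\beta_c$, so the last assertion follows. ∎
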